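# Small Circuits for Affine Dispersers

Claude

*Autonomous unpublished manuscript*

**Abstract.** An affine disperser is a Boolean function that is not constant on any large affine subspace of $\mathbb F_2^n$. This property alone forces circuits of size $3.1n-o(n)$, and it has been proposed as a route to superlinear lower bounds and to near-maximal lower bounds at depth 3.

We show that it can give neither. We construct $k$-CNFs with $2^{n-O(n/k)}$ solutions that contain only affine subspaces of bounded dimension, answering a question of Frankl, Gryaznov and Talebanfard. From them we obtain affine extractors for logarithmic dimension that are ORs of $2^{O(n/k)}$ $k$-CNFs, which is optimal up to the constant in the exponent. We also construct affine dispersers for sublinear dimension with $6n+o(n)$ gates. The starting point is the distinctness test that Lecomte and Ramakrishnan used to compute Majority.

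## 1 Introduction

A circuit lower bound usually rests on a property that the hard function has and that small circuits lack. For general circuits, one of the most productive properties has been that of being an *affine disperser for dimension $m$*, meaning that the function is not constant on any $m$-dimensional affine subspace of $\mathbb F_2^n$. Demenkov and Kulikov [DK11] showed that every affine disperser for sublinear dimension needs $3n-o(n)$ gates. Later work raised the constant to $3+1/86$ [FGHK16] and then to $3.1$ [LY22].

It was not known whether this progress has to stop at any constant, since even the smallest known circuits for such dispersers had superlinear size [HIV22]. There was also a concrete plan for going further. Paturi, Saks and Zane [PSZ00] proved that a 2-CNF with exponentially many solutions contains an affine subspace of linear dimension. Frankl, Gryaznov and Talebanfard [FGT22] asked about larger widths (see also [GKPRT26]).

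> For constant $k$, must a $k$-CNF with $2^{\Omega(n)}$ solutions contain an affine subspace of dimension $\Omega(n)$?

A positive answer would give near-maximal lower bounds for writing good affine dispersers as ORs of $k$-CNFs. Those would imply superlinear lower bounds for series-parallel circuits [Val77] and a $3.9n-o(n)$ lower bound for general circuits [GKW21].

We settle both problems. The answer to the question is no, even for formulas that accept far more inputs than it asks for.

**Theorem 1.** *For every constant $k>10$ and all large $n$, there is a $k$-CNF on $n$ variables with at least $2^{n-10n/k}$ solutions, in which every affine subspace of solutions has dimension at most $2^{O(k)}$.*

**Theorem 2.** *For every constant $k>10$ and all large $n$, some OR of at most $2^{10n/k}$ $k$-CNFs is an affine extractor for dimension $O_k(\log n)$ with error $2/n$. In particular, it is an affine disperser for that dimension.*

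In both theorems, the term $10n/k$ is optimal up to the constant (Remark 1). In this model, affine extractors are therefore about as easy as Parity. The question also has a negative answer for every $k\ge3$ (Remark 2).

The reason behind Theorem 1 applies to general circuits too.

**Theorem 3.** *For all large $n$, there are circuits of fan-in two and depth $O(\log n)$ that compute*

1. *an affine disperser for dimension $O(n\log\log n/\log n)$, using $6n+o(n)$ gates;*
2. *an affine disperser for dimension $O(n^{7/8})$, using $9n+o(n)$ gates.*

The constructions are probabilistic. This suffices to limit any lower bound that holds for all affine dispersers.

The argument has two ingredients.

- The first is the test of Lecomte and Ramakrishnan [LR26]. If $q$ shifted values are pairwise distinct modulo $q$, then each residue occurs exactly once. Comparisons of two blocks at a time can thus enforce an exact count, while losing only a factor of $e$ in probability per block.
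- The second is that exact counts are very restrictive on an affine subspace. Each Fourier character contributed by one block must be cancelled by another block. If the counts overlap like an expander, every character is shared by a constant fraction of the blocks, which leaves room for few characters.

For Theorem 3 we take the counts modulo 3, where they are cheap to compute and characters must still cancel.

**Organization.** Section 2 collects definitions and tools. Section 3 treats depth 3, where the cancellation argument is easiest to see, and proves Theorems 1 and 2. Section 4 extends the argument to prove Theorem 3.

### 1.1 Related work

**Structure in CNFs.** The subspaces found in [PSZ00] are *projections*, obtained by fixing variables and identifying literals. That paper also notes that low-density parity-check codes rule out large projections at larger widths. These codes are themselves subspaces, so they leave the affine question open. Golovnev and Gurumukhani [GG26] study a different kind of structure, sumsets, to which we return in Section 5. The recent depth-3 lower bounds beyond Parity, up to the $2^{\Omega(\sqrt{n\log n})}$ bound of Li and Zhong [LZ26], use moment estimates for particular functions and are unaffected by our results.

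**Circuits for dispersers.** Cohen and Tal [CT15] showed that affine extractors can be computed by shallow circuits with parity gates. Huang, Ivanov and Viola [HIV22] obtained quasilinear size, which is the closest earlier result to Theorem 3 that we know of.

**Limits of lower bound methods.** Golovnev, Hirsch, Knop and Kulikov [GHKK18] showed that a formalization of gate elimination cannot prove superlinear bounds. Theorem 3 limits the property, whichever method is applied to it. Amano and Tarui [AT11] proved a result of this kind for well-mixed functions. Our circuits begin by compressing the input along a sparse graph, as do the pseudorandom functions of Fan, Li and Yang [FLY22].

**Techniques.** The distinctness test and the use of random shifts come from [LR26], where they are traced to color-coding [AYZ95]. Expanding functions of parities into characters over a field of odd characteristic goes back at least to Barrington, Straubing and Thérien [BST90]. In Section 4, the plan of repeatedly merging characters follows Sanyal's work on Fourier dimension [San19], and one case of the merging step is the sampling argument of Katz and Trevisan [KT00].

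## 2 Preliminaries

**Functions and circuits.** A function $f:\{0,1\}^n\to\{0,1\}$ is an *affine extractor for dimension $m$ with error $\varepsilon$* if its average on every affine subspace of dimension at least $m$ is within $\varepsilon$ of $1/2$. It suffices to check dimension exactly $m$, since larger subspaces are disjoint unions of these. We identify a CNF with its set of solutions. Circuits of fan-in two may use all binary Boolean gates.

**Subspaces and characters.** We parametrize an $m$-dimensional affine subspace $V$ by $y\in\mathbb F_2^m$, writing $x_i=\ell_i(y)+c_i$. The linear forms $\ell_i$ are the *coordinate forms* of $V$, and they span a space of dimension $m$. A linear form $\ell$ has the *character* $\chi_\ell(y)=(-1)^{\ell(y)}$. The sum $\sum_y\chi_\ell(y)\chi_{\ell'}(y)$ is $2^m$ if $\ell=\ell'$ and zero otherwise. Distinct characters are therefore linearly independent over both $\mathbb R$ and $\mathbb F_3$.

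**Overlapping groups.** A family of subsets of $[K]$, called *groups*, is *$L$-isolating* if every nonempty set of at most $L$ elements meets some group in exactly one element. The following is a standard expansion calculation (compare [SS96]).

**Lemma 4.** *If $q$ divides $K$, there are three partitions of $[K]$ into groups of size $q$ that together are $K/(100q^3)$-isolating.*

*Proof.* Choose the partitions independently and uniformly. Singletons are always isolated, so fix a set of size $u$ with $2\le u\le K/(100q^3)$. If a partition fails to isolate one of its elements, the set lies within $v=\lfloor u/2\rfloor$ groups. This has probability at most
$$\binom{K/q}{v}\Big(\frac{vq}{K}\Big)^u\le e^v\Big(\frac{vq}{K}\Big)^{u-v}\le\Big(\frac{euq}{2K}\Big)^{u/2}.$$
The expected number of sets of size $u$ on which all three partitions fail is thus at most
$$\Big(\frac{eK}{u}\Big)^u\Big(\frac{euq}{2K}\Big)^{3u/2}=\Big(\frac{e^5q^3u}{8K}\Big)^{u/2}\le5^{-u/2}.$$
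The sum over $u\ge2$ is less than $1$. ∎

**Known results.** The proofs of the theorems use three published facts.

- **Concentration** [BLM00]. Let $Z\ge0$ be a function of independent random variables. Suppose that for each $j$ there is a function $Z_j$ of all variables except the $j$th, with $0\le Z-Z_j\le1$ and $\sum_j(Z-Z_j)\le Z$. Then
$$\Pr[|Z-\mathbb EZ|\ge\lambda]\le2\exp\Big(-\frac{\lambda^2}{2\mathbb EZ+\lambda}\Big).$$
- **Girth** [ES63]. For $q,g\ge3$, there is a $q$-regular graph of girth at least $g$ on at most $4q^g$ vertices.
- **Counting modulo 3** [KKY09]. The residue modulo 3 of the sum of $q$ bits, encoded in two bits, can be computed with $3q+O(1)$ gates.

## 3 Depth 3

To see where large subspaces in CNFs come from, suppose that we split the variables into pairs and require exactly one 1 in each pair. The solutions form a subspace of dimension $n/2$, because each pair can be flipped independently. Overlapping parity checks eliminate such local moves, but the solutions still form a subspace. We need constraints that overlap like parity checks and that a subspace can satisfy only by something like pairing.

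Exact counts have this property. If a sum of signs $\sum_i(-1)^{x_i}$ is constant on a subspace, then no nonzero coordinate form occurs in the sum exactly once. The variables carrying a given form must therefore meet each constraint either not at all or at least twice. For an isolating family of constraints, there must be many such variables.

Prescribing the weight of $k$ variables costs about $\frac12\log k$ bits, so this reasoning gives $2^{n-O(n\log k/k)}$ solutions. The distinctness test supplies exact counts at a constant cost per block. We apply it to the blocks themselves, read as numbers.

*Proof of Theorem 1.* Let $b=\lfloor k/2\rfloor$ and $q=2^b$. Let $K$ be the largest multiple of $q$ with $bK\le n$. Form $K$ blocks of $b$ variables, and fix the fewer than $bq$ remaining variables to zero. Read block $i$ as a number $w_i\in\mathbb Z_q$.

**The test.** Apply Lemma 4 to the set of blocks. For every group $\Gamma$ and block $i\in\Gamma$, fix a shift $s_{\Gamma,i}\in\mathbb Z_q$. Define
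$$S=\bigwedge_{\Gamma}\ \bigwedge_{\substack{i,j\in\Gamma\\ i<j}}\mathbf 1\big[w_i+s_{\Gamma,i}\not\equiv w_j+s_{\Gamma,j}\pmod q\big].$$
Each comparison reads $2b\le k$ variables, so $S$ is a $k$-CNF. A group has $q$ blocks and there are $q$ residues. Hence every solution satisfies
$$\sum_{j\in\Gamma}\mathbf 1[w_j+s_{\Gamma,j}=v]=1\qquad\text{for all }\Gamma\text{ and all }v\in\mathbb Z_q.\tag{1}$$

**Counting solutions.** Choose all shifts independently and uniformly. A fixed assignment to the blocks passes each of the $3K/q$ groups independently, with probability $q!/q^q\ge e^{-q}$. Some choice of shifts therefore gives
$$|S|\ge2^{bK}e^{-3K}\ge2^{\,n-bq-4.33n/b}\ge2^{\,n-10n/k}.$$
The last step uses $k/b\le2.2$ and that $n$ is large.

**Subspaces of solutions.** Let $V\subseteq S$ be an affine subspace of dimension $m$. Let $U_i$ be the span of the coordinate forms in block $i$. For a nonzero coordinate form $\ell$, put
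$$P_\ell=\{i:\ell\in U_i\}.$$
We claim that no group meets $P_\ell$ in exactly one block.

Suppose that $\Gamma\cap P_\ell=\{i\}$. Let $v$ be the value of $w_i+s_{\Gamma,i}$ at $y=0$, and let $g_j(y)$ be the $j$th term of (1) for this $\Gamma$ and $v$. The function $g_j$ depends only on the forms in $U_j$. For $j\ne i$ we have $\ell\notin U_j$, so $\mathbb E[g_j\chi_\ell]=0$.

On the other hand, $g_i$ is the indicator of the common kernel of $U_i$, where $\chi_\ell=1$. Thus $\mathbb E[g_i\chi_\ell]>0$. Multiplying (1) by $\chi_\ell$ and averaging gives $\mathbb E[\chi_\ell]>0$, which contradicts $\ell\neq0$.

Since $P_\ell$ is nonempty, the isolating property now gives $|P_\ell|>K/(100q^3)$. Choose $m$ linearly independent coordinate forms. Each $U_i$ contains at most $b$ of them. Counting incidences between these forms and the blocks yields
$$m<100bq^3=2^{O(k)}.\qquad∎$$

To obtain an extractor, we take an OR of random copies of this test. For this we need each copy to cover only a small part of any large subspace. For a CNF, that follows from not covering all of one.

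**Lemma 5.** *Suppose that a $k$-CNF $S$ contains no affine subspace of dimension $D$. Then every affine subspace $V$ of dimension at least $D+jk$ satisfies $|S\cap V|\le(1-2^{-k})^j|V|$.*

*Proof.* The case $j=0$ is trivial. For $j\ge1$, some clause is falsified at some point of $V$. Split $V$ according to the values of the variables in that clause. This gives at most $2^k$ affine subspaces of equal size, each of dimension at least $D+(j-1)k$. One of them misses $S$, and induction applies to the others. ∎

*Proof of Theorem 2.* Take $S$ from Theorem 1, and put
$$m=100bq^3+k\lceil5\cdot2^k\ln n\rceil=O_k(\log n).$$
By Lemma 5, every translate of $S$ meets every $m$-dimensional affine subspace in at most $B=2^m/n^5$ points. In particular, the density $\rho$ of $S$ satisfies $2^{-10n/k}\le\rho\le n^{-5}$.

Let $T$ be the largest integer with $(1-\rho)^T\ge1/2$, so that $T\le1/\rho\le2^{10n/k}$. Let $f$ be the OR of $T$ independent uniform translates of $S$. Each translate is a $k$-CNF, and each input is accepted with probability in $[1/2-\rho,\,1/2]$.

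Fix $V$ of dimension $m$, and let $Z=|V\cap f^{-1}(1)|/B$. Define $Z_j$ in the same way, with the $j$th translate omitted. Then $B(Z-Z_j)$ counts the points of $V$ covered only by that translate. Consequently $0\le Z-Z_j\le1$ and $\sum_j(Z-Z_j)\le Z$. As $\mathbb EZ\le n^5/2$, concentration gives
$$\Pr[|Z-\mathbb EZ|\ge n^4]\le2e^{-n^3/2}.$$
There are at most $2^{n(m+1)}$ choices of $V$. For some choice of translates, the average of $f$ on every one of them is therefore within $1/n+\rho\le2/n$ of $1/2$. ∎

Two remarks show how little room is left in these statements.

**Remark 1 (the exponent).** Apply a random restriction that leaves each variable free with probability $1/(10k)$. At least $n/(20k)$ variables stay free, except with probability $e^{-n/(80k)}$. By the switching lemma [Hås86], a given $k$-CNF acquires a decision tree of depth less than $n/(40k)$, except with probability $2^{-n/(40k)}$. If both events hold and the restricted CNF is satisfiable, it contains a subcube of dimension at least $n/(40k)$.

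A CNF remains satisfiable with probability at least its density. So for large $n$, every $k$-CNF with $2^{n-n/(100k)}$ solutions contains such a subcube. A union bound over the CNFs shows in the same way that an affine disperser for sublinear dimension is not an OR of $2^{n/(100k)}$ $k$-CNFs.

**Remark 2 (width three).** The original question fails already for $k=3$, with distinctness appearing as a perfect matching. Take a cubic bipartite graph with $n$ edges and girth $\Omega(\log n)$, such as the double cover of a graph from [ES63]. Requiring exactly one chosen edge at each vertex gives a 3-CNF. It has at least $(4/3)^{n/3}$ solutions by Voorhoeve's bound on perfect matchings [Voo79].

On an affine subspace of solutions, the sum of signs at each vertex is constant. The edges carrying a given nonzero form therefore have no vertex of degree one, and so they contain a cycle. It follows that there are $O(n/\log n)$ distinct forms, and the dimension is $O(n/\log n)$.

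## 4 Linear size

The OR in Theorem 2 has exponential fan-in, so a small circuit needs another way to turn counts into one output bit. The proof of Theorem 1 used distinctness only through the identity (1), and cancellation works equally well in characteristic 3. We will compute counts modulo 3, compress them, and test whether a quadratic form $Q$ in the results vanishes. This last step is itself a polynomial, because $\mathbf 1[Q\ne0]=Q^2$ over $\mathbb F_3$.

If $Q^2$ is constant on a subspace, then products of four characters must cancel. This forces many short linear relations among the coordinate forms. We first show that such relations let us merge a constant fraction of the forms at a small cost in dimension.

Let $A$ be a set of $N$ vectors in a space over $\mathbb F_2$, and let $U$ be a subspace. An ordered $j$-tuple of distinct elements of $A$ *folds modulo $U$* if its sum is congruent modulo $U$ to a sum of at most $j$ elements of $A$, none of which is in the tuple. The empty sum is allowed.

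**Lemma 6.** *Fix $\gamma>0$ and $1\le j\le4$, and let $N$ be large. Suppose that at least $\gamma N^j$ of the $j$-tuples fold modulo $U$. Then there is a subspace $U'\supseteq U$ with $\dim U'\le\dim U+O(N^{7/8})$, modulo which $A$ has at most*
$$\Big(1-\frac{\gamma}{2\cdot4^{j-1}}\Big)N$$
*distinct nonzero residues.*

*Proof.* We use induction on $j$. If $j=1$, then $\gamma N$ elements are congruent to zero or to another element, and $U'=U$ works.

Let $j\ge2$. Call $a\in A$ *popular* if it is the first entry of at least $\gamma N^{j-1}/2$ folding tuples. At least $\gamma N/2$ elements are popular. For each folding tuple starting with $a$, fix a relation witnessing that it folds. Its *support* consists of the other $j-1$ entries and the at most $j$ outside elements. This is a nonempty set of at most seven elements whose sum is $a$ modulo $U$. Put $\mu=\lceil N^{7/8}\rceil$.

*Case 1: every popular element has $\mu$ pairwise disjoint supports.* Sample each element of $A$ independently with probability $N^{-1/8}$, and let $U'$ be spanned by $U$ and the sample. A popular element lies outside $U'$ with probability at most $(1-N^{-7/8})^\mu\le1/e$.

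By Markov's inequality, more than three quarters of the popular elements lie outside $U'$ with probability less than $1/2$. The sample exceeds $10N^{7/8}$ elements with probability at most $1/10$. For an outcome avoiding both events, at least $\gamma N/8$ elements become zero, as required.

*Case 2: some popular element $a$ does not have $\mu$ disjoint supports.* Let $W$ be the union of a maximal disjoint family of its supports. Then $|W|\le7\mu$, and $W$ meets every support of $a$.

At most $21\mu N^{j-2}\le\gamma N^{j-1}/4$ tuples starting with $a$ have another entry in $W$. So in at least $\gamma N^{j-1}/4$ of the folding tuples starting with $a$, it is an outside element that lies in $W$. Deleting $a$ from such a tuple leaves a $(j-1)$-tuple that folds modulo $U+\operatorname{span}(W\cup\{a\})$. Apply the induction hypothesis with $\gamma/4$. ∎

*Proof of Theorem 3.* The two parts differ only in their groups and in a parameter $L$. Set
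$$L=\Big\lfloor\frac{\log n}{20\log\log n}\Big\rfloor\ \text{ for part 1},\qquad L=\lceil n^{1/8}\rceil\ \text{ for part 2}.$$
Let $p$ be the least prime that is at least $200L\ln(3n)$, and put
$$t=4p,\qquad h=\lceil3Lt\log_3(3n)\rceil+1,\qquad q=\lceil h\log n\rceil.$$
Thus $t=O(L\log n)$, $h=O(L^2\log^2n)$ and $q=O(L^2\log^3n)$.

**The groups.** We need an $L$-isolating family of groups of $q$ variables, on all but at most $\sqrt n$ of the variables.

- For part 1, take a $q$-regular graph of girth greater than $L$ with at most $2q^{L+2}\le\sqrt n$ edges, and use as many disjoint copies as fit. The variables are the edges, and each vertex gives a group. A nonempty set of at most $L$ edges is a forest, so it has a leaf. Each variable lies in two groups.
- For part 2, apply Lemma 4 with $K$ the largest multiple of $q$ that is at most $n$. Here $K/(100q^3)=\Omega(n^{1/4}/\log^9n)\ge L$. Each variable lies in three groups.

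The remaining variables are *unused*. Let $r\le3n/q$ be the number of groups, and let $H\in\mathbb F_3^{r\times n}$ be their incidence matrix.

**The function.** Choose $G\in\mathbb F_3^{h\times r}$ whose kernel has no nonzero vector of weight at most $3Lt$. A random matrix works with positive probability, since there are at most $(3n)^{3Lt}<3^h$ such vectors.

Write $\sigma(x)=((-1)^{x_i})_i\in\mathbb F_3^n$. For a matrix $M\in\mathbb F_3^{h\times h}$ to be chosen below, define
$$z(x)=GH\sigma(x),\qquad Q(x)=z(x)^{\mathsf T}Mz(x),\qquad f(x)=Q(x)^2\in\{0,1\}.$$

**The circuit.** Each entry of $H\sigma(x)$ is determined by the weight of one group modulo 3. Split each group into pieces of about $\log n$ variables, count each piece using [KKY09], and add the results in a balanced tree. This takes depth $O(\log n)$. It uses three gates per incidence between a variable and a group, plus $O(n/\log n)$ further gates.

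Multiplying by $G$ and evaluating $Q^2$ takes depth $O(\log n)$ and $O(rh+h^2)=o(n)$ gates. The totals are $6n+o(n)$ in part 1 and $9n+o(n)$ in part 2.

**The quadratic form.** For $u,v\in\mathbb F_3^n$, let
$$\beta(u,v)=(GHu)^{\mathsf T}(M+M^{\mathsf T})(GHv).$$
Call a quadruple $(u_1,u_2,u_3,u_4)$ *active* if
$$\beta(u_1,u_2)\beta(u_3,u_4)+\beta(u_1,u_3)\beta(u_2,u_4)+\beta(u_1,u_4)\beta(u_2,u_3)\ne0.\tag{2}$$
Call a list of $t$ vectors *separated* if each has weight between $1$ and $L$, all are supported on used variables, and no group meets the supports of two of them. Index such lists by $\{0,1,2,3\}\times\mathbb F_p$. For $c,d\in\mathbb F_p$, the four indices $(i,c+id)$ form a *line*. There are $p^2$ lines, and any two share at most one index.

We claim that $M$ can be chosen so that
$$\text{in every separated list, at least half of the lines are active.}\tag{3}$$

Fix a separated list and choose $M$ uniformly. The images of the list under $H$ are nonzero, by the isolating property. They have disjoint supports of total size at most $3Lt$. Their images under $G$ are therefore linearly independent. It follows that the values of $\beta$ on the unordered pairs from the list are independent and uniform. In particular, different lines are active independently.

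A product of two independent uniform elements of $\mathbb F_3$ is zero with probability $5/9$ and takes each other value with probability $2/9$. A sum of three independent such products is nonzero with probability $52/81>0.64$. By Hoeffding's inequality, fewer than half of the lines are active with probability at most $e^{-p^2/30}$. There are at most $(3n)^{Lt}\le e^{p^2/50}$ separated lists, so a union bound proves (3).

**Many quadruples are active.** Suppose that $f$ is constant on an affine subspace $V$ on which the unused variables are fixed. Let $A$ be the set of distinct nonzero coordinate forms of $V$, and let $N=|A|$. Assume for now that $N\ge2n/L$.

Collecting the variables that have the same form gives
$$\sigma(x(y))=u_0+\sum_{a\in A}\chi_a(y)\,u_a,$$
where $u_a$ has entries $\pm1$ on the variables with form $a$ and zeros elsewhere. These supports are disjoint. Hence at least $N-n/L\ge N/2$ of the forms are *light*, meaning that $u_a$ has weight at most $L$.

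For a light form $a$, at most $3Lq$ forms, including $a$ itself, occur in a group that meets the support of $u_a$. Draw $t$ light forms independently and uniformly. Their vectors fail to form a separated list with probability at most
$$\binom t2\frac{3Lq}{N/2}=O\Big(\frac{L^6\log^5n}{n}\Big)\le\frac12.$$
By (3), the expected fraction of lines that consist of distinct forms and are active is at least $1/4$. Each line is a uniform ordered quadruple of light forms. So at least
$$\tfrac14(N/2)^4=N^4/64$$
ordered quadruples of distinct forms are active.

**Active quadruples must cancel.** Replace each $\chi_a$ by a formal variable $X_a$, expand $Q^2$, and reduce using $X_a^2=1$. The result is a multilinear polynomial $\sum_{|I|\le4}c_I\prod_{a\in I}X_a$.

The coefficient of $X_aX_{a'}$ in $Q$ is $\beta(u_a,u_{a'})$. A monomial of degree four in $Q^2$ arises only as a product of two disjoint quadratic monomials. So for $|I|=4$, the coefficient $c_I$ is twice the expression in (2), and it is nonzero when $I$ is active.

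Substituting the characters back, we have
$$f(x(y))=\sum_{|I|\le4}c_I\,\chi_{\sum_{a\in I}a}(y).$$
The left side is constant, and distinct characters are linearly independent over $\mathbb F_3$. Every active $I$ therefore has the same sum as some $I'\ne I$ with $|I'|\le4$. If its sum is zero, we take $I'=\varnothing$.

The set $I\setminus I'$ is nonempty, has the same sum as $I'\setminus I$, and is at least as large as $I'\setminus I$. Thus every active quadruple has a nonempty subtuple that folds modulo $\{0\}$. There are 15 choices for the positions of this subtuple. For some $j\le4$, at least $N^j/1000$ of the $j$-tuples therefore fold.

**Shrinking the subspace.** Apply Lemma 6 with $U=\{0\}$ and $\gamma=1/1000$, and restrict $y$ to the common kernel of the resulting space $U'$. The dimension of $V$ drops by $O(N^{7/8})$. The new coordinate forms are the old ones modulo $U'$, so at most $(1-10^{-6})N$ distinct nonzero forms remain.

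Now start from any affine subspace on which $f$ is constant. Fix the unused variables, losing at most $\sqrt n$ dimensions. Then repeat the step above while $N\ge2n/L$. Since $N\le n$ at the start and decreases geometrically, the total loss in dimension is $O(n^{7/8})$. At the end the dimension is at most $N<2n/L$. The original subspace therefore had dimension at most
$$2n/L+O(n^{7/8}).$$
Substituting the two values of $L$ proves both parts. ∎

## 5 Discussion

The least size of an affine disperser for sublinear dimension is now known to be linear, with a constant between $3.1$ and $6$. Better constants may still come from this property, but a superlinear lower bound will need more information about the hard function. We do not know whether linear size is possible for extractors, or for the logarithmic dimension reached in Theorem 2.

Our constructions also suggest which extra information could help. The function in Theorem 3 depends on only $h=o(n)$ linear combinations modulo 3. Splitting the variables into two halves and fixing the contribution of each shows that it is constant on a sumset $X+Y$ with $|X|,|Y|\ge2^{n/2-o(n)}$. It is thus far from being a disperser for sumsets, and our results leave that stronger property open as a route to lower bounds.
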